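\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qu}{\mathbb H}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\oi}{\mathbf i}
\newcommand{\oj}{\mathbf j}
\newcommand{\ok}{\mathbf k}
\newcommand{\oee}{\mathbf e}
\newcommand{\inner}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted calibrated subbundles of Euclidean spaces \\ via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
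\maketitle

\begin{abstract}
We give short proofs of the four theorems of Karigiannis--Leung that determine when a
``twisted'' subbundle of Euclidean space is special Lagrangian, associative,
coassociative, or Cayley. The three exceptional theorems are special cases of a single
statement, which we prove by differentiating one quaternionic equation.
\end{abstract}

\tableofcontents

\section{Introduction} \label{introsec}

This paper concerns calibrated submanifolds that are swept out by affine subspaces. Let
$L$ be a submanifold of $\R^n$, and suppose that the trivial bundle $L \times \R^m$ is an
orthogonal direct sum $V \oplus W$. The \emph{twist} of $V$ by a section $\psi$ of $W$ is
the submanifold
\begin{equation*}
V + \psi \, = \, \{ (x, \xi + \psi(x)) : \, x \in L, \ \xi \in V_x \} \, \subset \, \R^n \oplus \R^m.
\end{equation*}
The problem is to decide, for certain natural bundles $V$, when $V + \psi$ is calibrated.

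The case $\psi = 0$ was treated by Harvey--Lawson~\cite{HL} for conormal bundles in
$\C^n$, and by Ionel--Karigiannis--Min-Oo~\cite{IKM} for bundles of anti-self-dual
$2$-forms and of spinors over a surface in $\R^4$. Borisenko~\cite{Bo} introduced
twisting for conormal bundles. Karigiannis--Leung~\cite[Theorems 2.3, 3.2, 3.3, 3.5]{KL}
then found necessary and sufficient conditions in all four geometries. Their results are
Theorems~\ref{SLthm}, \ref{assthm}, \ref{coassthm}, and~\ref{cayleythm} below.

Our aim is to prove these theorems with very little computation. The proofs in~\cite{KL}
use frames that are parallel at a point, together with formulas from~\cite{IKM} for the
derivatives of the induced frames of $2$-forms and spinors. Each exceptional case then
needs its own expansion in components, and two of them need the octonion multiplication
table. Merkel~\cite{Me}, following Karigiannis--Min-Oo~\cite{KM}, proved analogues for
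the Bryant--Salamon metrics with differential forms in place of octonions, again using
such frames and treating the cases separately. Ivey--Karigiannis~\cite{IK} took the
special Lagrangian theorem as the starting point for a classification.

Here we make one calculation for all three exceptional cases. An oriented surface $L$ in
$\R^4 = \Qu$ has a Gauss map $g$ with values in the sphere $S^2$ of unit imaginary
quaternions. Any second map $u : L \to S^2$ defines a rank $2$ bundle
$V_u = \{ y \in \Qu : uy = yg \}$. Proposition~\ref{mainprop} states that
\begin{center}
\emph{$V_u + \psi$ is Cayley if and only if $g$, $u$, and $\psi$ are all holomorphic.}
\end{center}
The associative, coassociative, and Cayley theorems follow on taking $u = g$, $u = -g$,
and $u$ constant, respectively. In the special Lagrangian case the gain is more modest.
We keep the determinant factorization of~\cite{KL}, but remove the moving frames and the
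lemma on derivatives of symmetric polynomials.

Several ingredients are known, although we prove what we use of them. The quaternionic
description of planes and surfaces in $\R^4$ is taken from
Burstall--Ferus--Leschke--Pedit--Pinkall~\cite[Section 2]{BFLPP}. Lemma~\ref{gausslemma}
on the Gauss map is classical; see~\cite{Ch, ES, BFLPP}. The observation that the Cayley
condition becomes a complex one after a $2$-plane is fixed goes back to~\cite{HL}, and it
underlies the work of Lotay~\cite{Lo} and Fox~\cite{Fo} on $2$-ruled Cayley submanifolds.
The closest relative of Proposition~\ref{mainprop} that we know is Fox's description of
$2$-ruled Cayley \emph{cones} by a minimal surface in $S^6$ and a holomorphic line
subbundle of a bundle of spinors.

Section~\ref{SLsec} describes the tangent spaces of a twist and treats the special
Lagrangian case. Section~\ref{exceptionalsec} treats the exceptional cases. An example
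follows in Section~\ref{examplesec}, and closing comments in Section~\ref{conclusionsec}.
The Appendix serves only to check that our conventions agree with those of~\cite{KL}.

\begin{rmk}
All data are smooth, and $L$ may be immersed. As in~\cite{KL}, ``calibrated'' means
calibrated for some choice of orientation. Thus the calibration is required to take the
values $\pm 1$ on orthonormal bases of the tangent spaces. The only result of calibrated
geometry that we quote is the standard criterion~\cite[Corollary III.1.11]{HL}: a real
$n$-plane in $\C^n$ is special Lagrangian with phase $e^{i\theta}$ if and only if the
K\"ahler form and $\imag (e^{-i\theta} dz^1 \wedge \cdots \wedge dz^n)$ both vanish on it.
\end{rmk}

\section{The Borisenko construction} \label{SLsec}

We start with an arbitrary twist $V + \psi$. Regard sections as $\R^m$-valued functions,
and denote orthogonal projections by superscripts. For sections $\psi$ of $W$ and $\xi$ of
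$V$, define maps $TL \to W$ by
\begin{equation*}
\nabla \psi = (d\psi)^W, \qquad \qquad K_{\xi} = (d\xi)^W.
\end{equation*}
The first is the induced connection on $W$. The second satisfies $K_{f\xi} = f K_{\xi}$
for every function $f$, so its value at $x$ depends only on $\xi(x)$, and does so
linearly.

\begin{lemma} \label{tangentlemma}
The tangent space of $V + \psi$ at $(x, \xi + \psi(x))$ is the orthogonal direct sum of
$V_x$ and the graph of
\begin{equation*}
S \, = \, \nabla \psi + K_{\xi} \, : \, T_x L \to W_x.
\end{equation*}
\end{lemma}
\begin{proof}
Extend $\xi$ to a local section of $V$. The twist contains the graph of $\xi + \psi$ and
the affine fibre over $x$. Its tangent space is therefore spanned by $V_x$ and the
vectors $(v, d(\xi + \psi)(v))$ with $v \in T_x L$. Now subtract from each of these
vectors its $V_x$ component.
\end{proof}

Let $L$ have dimension $p$ and codimension $q = n - p$. Identify covectors with vectors,
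and $T^* \R^n$ with $\C^n$ by $(x,y) \mapsto x + iy$. The Borisenko construction is the
twist $X_{\mu} = N^* L + \mu$ of the conormal bundle by a $1$-form $\mu$ on $L$. Here
$W = TL$, and $K_{\nu} = (d\nu)^T$ is the symmetric operator $A^{\nu}$, the second
fundamental form in the normal direction $\nu$, with the sign used in~\cite{HL, KL}. Put
$B = \nabla \mu$. By Lemma~\ref{tangentlemma}, the tangent space of $X_{\mu}$ at
$(x, \nu + \mu(x))$ is the image of $\R^n = T_x L \oplus N_x L$ under
\begin{equation} \label{Meq}
M \, = \, \begin{pmatrix} I + i(B + A^{\nu}) & 0 \\ 0 & iI \end{pmatrix}.
\end{equation}

\begin{prop} \label{SLprop}
The twist $X_{\mu}$ is Lagrangian exactly when $\mu$ is closed.
\end{prop}
\begin{proof}
The pullback of the K\"ahler form to $\R^n$ by $M$ has matrix $\imag (\overline M^t M)$.
Its upper left block is $B - B^t$, which represents $d\mu$ up to sign, and its other
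blocks are zero.
\end{proof}

Define the homogeneous polynomials $\sigma_j$ of a $p \times p$ matrix by
$\det (I + tC) = \sum_{j=0}^p t^j \sigma_j (C)$.

\begin{thm}[Karigiannis--Leung] \label{SLthm}
Let $\mu$ be closed, and put $\phi = \frac{\pi}{2} q - \theta$. Then $X_{\mu}$ is special
Lagrangian with phase $e^{i\theta}$ if and only if
\begin{equation} \label{SLeq}
\imag \big( e^{i\phi} \det (I + iB) \big) = 0 \qquad \text{and} \qquad
\sigma_j \big( A^{\nu} (I + iB)^{-1} \big) = (-1)^j \sigma_j \big( A^{\nu} (I - iB)^{-1} \big)
\end{equation}
for all normal vectors $\nu$ and all $j = 1, \ldots, p$.
\end{thm}
\begin{proof}
Since $X_{\mu}$ is Lagrangian, the condition is that $e^{-i\theta} \det M$ be real for
all $x$ and $\nu$. As $B$ is real and symmetric, $I + iB$ is invertible,
and~\eqref{Meq} gives
\begin{equation*}
e^{-i\theta} \det M \, = \, e^{i\phi} \det (I + iB + iA^{\nu})
\, = \, e^{i\phi} \det (I + iB) \sum_{j=0}^p i^j \sigma_j \big( A^{\nu} (I + iB)^{-1} \big).
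\end{equation*}
The $j$th term is homogeneous of degree $j$ in $\nu$, so the whole expression is real for
all $\nu$ if and only if each term is. For $j = 0$ this says that the nonzero number
$e^{i\phi} \det (I + iB)$ is real. Given that, for $j \geq 1$ it says that
$i^j \sigma_j (A^{\nu} (I + iB)^{-1})$ equals its conjugate
$(-i)^j \sigma_j (A^{\nu} (I - iB)^{-1})$. These are the equations~\eqref{SLeq}.
\end{proof}

\begin{rmk}
If $p = 2$ and $\phi = 0$, then $\imag (e^{-i\theta} \det M) = \tr B + \tr A^{\nu}$. So
$X_{\mu}$ is special Lagrangian with phase $i^q$ exactly when $L$ is minimal and $\mu$ is
closed and coclosed. This is~\cite[Corollary 2.5]{KL}.
\end{rmk}

\section{One construction for the exceptional calibrations} \label{exceptionalsec}

Identify $\R^4$ with $\Qu$, oriented by $1, \oi, \oj, \ok$. Recall that multiplication on
either side by a unit quaternion is a rotation, and that orthogonal imaginary quaternions
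anticommute. For $c \in \imag \Qu$, let $\omega_c (a,b) = \inner{ac, b}$. Then
\begin{equation} \label{asdeq}
\omega_{\oi} = dx^{01} - dx^{23}, \qquad \omega_{\oj} = dx^{02} - dx^{31}, \qquad
\omega_{\ok} = dx^{03} - dx^{12},
\end{equation}
so $c \mapsto \omega_c$ identifies $\imag \Qu$ with the anti-self-dual $2$-forms. Write
points of $\R^8 = \Qu \oplus \Qu$ as $(x,y)$, with $x$ in the base and $y$ in the fibre.
With superscripts indicating the factor, the Cayley form is
\begin{equation} \label{Phieq}
\Phi \, = \, \vol^x + \vol^y + \omega_{\oi}^x \wedge \omega_{\oi}^y
+ \omega_{\oj}^x \wedge \omega_{\oj}^y + \omega_{\ok}^x \wedge \omega_{\ok}^y.
\end{equation}

Let $L$ be an oriented surface in $\Qu$, and let $e_1, e_2$ be an oriented orthonormal
basis of $T = T_x L$. The unit imaginary quaternion $g = \bar e_1 e_2$ satisfies
$e_1 g = e_2$ and $e_2 g = -e_1$. Hence the complex structure of $L$ is $Jv = vg$, and $g$
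does not depend on the basis. We call $g : L \to S^2$ the \emph{Gauss map}. It is denoted
by $\oj_L$ in~\cite{KL}.

If a $2$-plane $V \subset \Qu$ satisfies $Vg = V$, then $W = V^{\perp}$ satisfies
$Wg = W$. We give these planes the complex structures
\begin{equation} \label{Jeq}
Jv = vg \quad \text{on } V, \qquad \qquad Jw = -wg \quad \text{on } W,
\end{equation}
and write $\vol_V$ and $\vol_W$ for their area forms $\inner{J \cdot, \cdot}$. Then
\begin{equation} \label{spliteq}
\omega_g = \vol_V - \vol_W, \qquad \qquad \vol = \vol_V \wedge \vol_W,
\end{equation}
where the sign in the second equation holds because $\omega_g$ is anti-self-dual. Taking
$V = T$, we see that $J\nu = -\nu g$ is the positive quarter turn of the normal plane. The
surface $L$ is called \emph{negative superminimal} if $A^{J\nu} = -J A^{\nu}$ for all
normal vectors $\nu$; see~\cite{IKM}.

A real linear map $S$ from $T$ to a complex line is complex linear exactly when
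$\delta S = S(e_2) - J S(e_1)$ vanishes. We give $S^2$ its usual complex structure, which
is $Jw = -wu$ at the point $u$, and we abbreviate $\delta (du)$ to $\delta u$. Thus
\begin{equation} \label{deltaeq}
\delta S = S(e_2) + S(e_1) g \quad \text{for } S : T \to W, \qquad \qquad
\delta u = du(e_2) + du(e_1) u \quad \text{for } u : L \to S^2.
\end{equation}

\begin{lemma} \label{gausslemma}
The surface $L$ is minimal if and only if $g$ is holomorphic. It is negative superminimal
if and only if $dg = 0$.
\end{lemma}
\begin{proof}
For tangent vector fields $v$ and $w$, let $\II (w,v) = (dv(w))^N$. This is symmetric,
and $\inner{\II (w,v), \nu} = -\inner{A^{\nu} w, v}$. Since $dg(w)$ is orthogonal to $1$
and $g$, the product $v \, dg(w)$ is orthogonal to $v$ and $vg$, so it is normal.
Differentiating $Jv = vg$ along $w$ and taking normal parts therefore gives
\begin{equation*}
v \, dg(w) \, = \, \II (w, Jv) + J \, \II (w,v).
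\end{equation*}
Both assertions follow, because this identity yields
\begin{gather*}
e_1 \, \delta g \, = \, e_1 \, dg(e_2) - J \big( e_1 \, dg(e_1) \big) \, = \, \II (e_1, e_1) + \II (e_2, e_2), \\
\inner{v \, dg(w), \nu} \, = \, \inner{(J A^{\nu} + A^{J\nu}) w, v}. \qedhere
\end{gather*}
\end{proof}

Now let $u : L \to S^2$ be any map, and at each point of $L$ put
\begin{equation*}
V_u \, = \, \{ y \in \Qu : \, uy = yg \}.
\end{equation*}
The spaces $V_{\pm u}$ are the $\pm 1$ eigenspaces of the orthogonal involution
$y \mapsto -uyg$. Right multiplication by $g$ preserves them, and right multiplication by
a unit imaginary quaternion orthogonal to $g$ exchanges them. So $V = V_u$ and
$W = V_{-u}$ are orthogonal bundles of rank $2$ to which~\eqref{Jeq} applies. As
in~\cite{KL}, a section $\psi$ of $W$ is \emph{holomorphic} if $\nabla^{0,1} \psi = 0$,
that is, if $\nabla \psi : TL \to W$ is complex linear.

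\begin{prop} \label{mainprop}
Let $\psi$ be a section of $V_{-u}$. The twist $V_u + \psi$ is Cayley in $\R^8$ if and
only if $g$, $u$, and $\psi$ are all holomorphic.
\end{prop}
\begin{proof}
We have $\omega_c (e_1, e_2) = \inner{c, g}$. Hence, by~\eqref{Phieq}
and~\eqref{spliteq}, the restriction of $\Phi$ to $T \oplus \Qu = T \oplus V \oplus W$ is
\begin{equation*}
\vol^y + \vol_T \wedge \omega_g^y \, = \, \vol_V \wedge (\vol_T + \vol_W) - \vol_T \wedge \vol_W.
\end{equation*}
For a unit vector $a \in V$ and orthonormal vectors $z, z' \in T \oplus W$, this gives
$\Phi (a, Ja, z, z') = \inner{Jz, z'}$, which equals $\pm 1$ exactly when $z' = \pm Jz$.
So the tangent space in Lemma~\ref{tangentlemma} is Cayley exactly when the graph of
$S = \nabla \psi + K_{\xi}$ is $J$-invariant, that is, when $S$ is complex linear. Since
$K_0 = 0$, the twist is Cayley if and only if $\psi$ is holomorphic and
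$\delta K_{\xi} = 0$ for all $\xi \in V$.

To find $K_{\xi}$, differentiate the equation $u\xi = \xi g$ for a local section $\xi$ of
$V$:
\begin{equation*}
du \, \xi - \xi \, dg \, = \, d\xi \, g - u \, d\xi \, = \, 2 K_{\xi} \, g.
\end{equation*}
The last step holds because $yg - uy$ is zero for $y \in V$ and is $2yg$ for $y \in W$.
Using~\eqref{deltaeq} and $\xi g = u\xi$, we obtain
\begin{equation} \label{keyeq}
2 (\delta K_{\xi}) \, g \, = \, (\delta u) \, \xi - \xi \, (\delta g).
\end{equation}
If $u$ and $g$ are holomorphic, this vanishes for all $\xi$. Conversely, suppose that it
vanishes for all $\xi$. The quaternion $\delta g$ is tangent to $S^2$ at $g$, so it
anticommutes with $g$. Replacing $\xi$ by $\xi g$ thus turns the right side
of~\eqref{keyeq} into $\big( (\delta u) \, \xi + \xi \, (\delta g) \big) g$. Therefore
$(\delta u) \, \xi = \xi \, (\delta g) = 0$, and taking $\xi \neq 0$ gives
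$\delta u = \delta g = 0$.
\end{proof}

\subsection{Associative and coassociative twists in $\R^7$} \label{g2sec}

The total space $\R^7 = \Qu \oplus \imag \Qu$ of $\Lambda^2_- (\R^4)$ is the hyperplane
$y^0 = 0$ in $\R^8$. Equation~\eqref{Phieq} reads
$\Phi = dy^0 \wedge \varphi + \ast \varphi$, where
\begin{equation*}
\varphi \, = \, dy^{123} + dy^1 \wedge \omega_{\oi}^x + dy^2 \wedge \omega_{\oj}^x + dy^3 \wedge \omega_{\ok}^x
\end{equation*}
is the $\mathrm G_2$ form and $\R^7$ is oriented by $dy^{123} \wedge \vol^x$. Consequently
a $3$-fold $X$ in $\R^7$ is associative exactly when $\R \times X$ is Cayley, and a
$4$-fold in $\R^7$ is coassociative exactly when it is Cayley.

Over $L$ we have $\Lambda^2_- = E \oplus F$, where $E$ is spanned by
$\vol_T - \ast \vol_T = \omega_g$ and $F = E^{\perp}$. In terms of quaternions, $E = \R g$
and $F = \{1, g\}^{\perp}$, and $F$ has the complex structure $Jw = -wg$. The quaternions
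that commute with $g$, and those that anticommute with $g$, form the bundles
\begin{equation*}
V_g = \R \oplus E, \qquad \qquad V_{-g} = F.
\end{equation*}

\begin{thm}[Karigiannis--Leung] \label{assthm}
Let $\sigma$ be a section of $F$. Then $E + \sigma$ is associative if and only if $L$ is
minimal and $\sigma$ is holomorphic.
\end{thm}
\begin{proof}
We have $\R \times (E + \sigma) = V_g + \sigma$. Apply Proposition~\ref{mainprop} with
$u = g$, and then Lemma~\ref{gausslemma}.
\end{proof}

\begin{thm}[Karigiannis--Leung] \label{coassthm}
Let $\eta$ be a section of $E$. Then $F + \eta$ is coassociative if and only if $L$ is
negative superminimal and $\eta$ is parallel for the induced connection on $E$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{mainprop} with $u = -g$. By~\eqref{deltaeq}, the maps $g$ and $-g$
are both holomorphic exactly when $\pm dg(e_2) + dg(e_1) g = 0$ for both signs. This means
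that $dg = 0$, or by Lemma~\ref{gausslemma} that $L$ is negative superminimal. Since
$d\eta$ is imaginary, $\nabla \eta = (d\eta)^E$ takes values in a real line. So it is
complex linear exactly when it is zero.
\end{proof}

\subsection{Cayley twists in $\R^8$} \label{spin7sec}

Now view $\R^8$ as the negative spinor bundle of $\R^4$. On the fibre $\Qu$, Clifford
multiplication by $e_1 \cdot e_2$ is the operator $r(y) = yg$ (see the Appendix). The
complex scalar $i$, which commutes with all such operators, acts as left multiplication by
$\oi$. The bundles $V_{\pm}$ of~\cite{IKM, KL} are the $\pm i$ eigenbundles of $r$. In
our notation,
\begin{equation*}
V_{\pm} \, = \, \{ y : \, yg = \pm \oi y \} \, = \, V_{\pm \oi}.
\end{equation*}

\begin{thm}[Karigiannis--Leung] \label{cayleythm}
Let $\psi$ be a section of $V_-$. Then $V_+ + \psi$ is Cayley if and only if $L$ is
minimal and $\psi$ is holomorphic.
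\end{thm}
\begin{proof}
The constant map $u = \oi$ is holomorphic. Apply Proposition~\ref{mainprop} and
Lemma~\ref{gausslemma}.
\end{proof}

\begin{rmk}
The same proof works for any constant $u$. In particular, $u = -\oi$ exchanges the roles
of $V_+$ and $V_-$. In~\cite{KL} the fibre of $V_+$ is also written as $\spn \{1, g\}$,
which agrees with the eigenspace under the normalization $g(x) = \oi$ made in the proof
there. If one instead defines $V_+ = \spn \{1, g\}$ over all of $L$ in a fixed
trivialization, then Theorem~\ref{cayleythm} still holds, by taking $u = g$.
\end{rmk}

\section{An example} \label{examplesec}

Proposition~\ref{mainprop} also supplies holomorphic sections. Let $L$ be minimal and $u$
holomorphic, so that $V = V_u$ is Cayley. For a constant $c \in \Qu$, the twist $V + c^W$
is the translate of $V$ by $(0,c)$. It is therefore Cayley, and so $c^W$ is holomorphic.
For every holomorphic function $\alpha + i\beta$ on $L$, we get a holomorphic section
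$(\alpha + \beta J) c^W = (\alpha c - \beta c g)^W$, and hence a Cayley submanifold
\begin{equation} \label{exampleeq}
\{ (x, \, \xi + \alpha c - \beta c g) : \, x \in L, \ u\xi = \xi g \}.
\end{equation}
Locally every Cayley twist of $V_u$ has this form, since $c$ can be chosen with
$c^W \neq 0$ at any given point.

For instance, let $L$ be the complex curve $x = z + e^z \oj$, with $z = s + \oi \tau$,
which is the base of the example in~\cite[Section 4]{KL}. Its tangent plane has the
oriented basis $h, \oi h$, where $h = 1 + e^z \oj$. Thus
\begin{equation*}
g \, = \, h^{-1} \oi h \, = \, -(\tanh s) \, \oi + (\sech s) \, e^{\oi \tau} \ok.
\end{equation*}
Take $u = g$ and $c = \oi$ in~\eqref{exampleeq}, and drop the factor $\R$. For every
holomorphic function $\alpha + i\beta$ of $z$, we obtain the associative submanifold of
$\R^7$ parametrized by
\begin{equation*}
(s, \tau, t) \, \mapsto \, \Big( z + e^z \oj, \ \ (\alpha - t \tanh s) \, \oi
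+ (\sech s) \, e^{\oi \tau} (\beta \oj + t \ok) \Big).
\end{equation*}

\section{Conclusion} \label{conclusionsec}

In all four geometries, the calibration imposes a condition on the single linear map
$S = \nabla \psi + K_{\xi}$. For the exceptional calibrations this condition is linear in
$S$, so it separates into a condition on the section and a condition on the untwisted
bundle. This explains the observation in~\cite{KL} that twisting does not change the class
of admissible surfaces. The special Lagrangian condition involves $\det (I + iS)$, which
is why $\mu$ and the second fundamental form remain coupled in~\eqref{SLeq}.

It would be natural to look for a version of Proposition~\ref{mainprop} for the
Bryant--Salamon metrics studied in~\cite{KM, Me}. Our derivation of the $\mathrm G_2$
theorems from the Cayley case uses the flat inclusion $\R^7 \subset \R^8$, so that step
would have to be replaced.

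\appendix

\section{Comparison with the octonionic conventions} \label{appendixsec}

The multiplication table in~\cite{KL} is that of the Cayley--Dickson product
\begin{equation*}
(a + b \oee)(c + d \oee) \, = \, (ac - \bar d b) + (da + b \bar c) \oee, \qquad a, b, c, d \in \Qu.
\end{equation*}
Our point $(x,y)$ is the octonion $y + x \oee$. Let $e_1, e_2 \in \Qu$ be orthonormal, and
put $g = \bar e_1 e_2 = -\bar e_2 e_1$.

\medskip

(\emph{Spinors.}) A vector $x$ acts on spinors as left multiplication by $x \oee$. Hence
\begin{equation*}
r(y) \, = \, (e_1 \oee) \big( (e_2 \oee) y \big) \, = \, (e_1 \oee) \big( (e_2 \bar y) \oee \big)
\, = \, -y \bar e_2 e_1 \, = \, yg.
\end{equation*}

(\emph{The Cayley form.}) On mutually orthogonal octonions, the Cayley form of~\cite{HL}
is $\inner{z_1, z_2 (\bar z_3 z_4)}$. It equals $1$ on $(1, \oi, \oj, \ok)$ and on
$(\oee, \oi\oee, \oj\oee, \ok\oee)$. It vanishes when an odd number of arguments lie in
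$\Qu \oee$ and the rest lie in $\Qu$. On $(a, b, e_1 \oee, e_2 \oee)$, with $a, b \in \Qu$
orthogonal, it equals $-\inner{a, bg} = \omega_g (a,b)$. These values determine the form,
and they agree with~\eqref{Phieq}.

\medskip

(\emph{Complex structures.}) In~\cite{KL} the bundle $V_+$ is oriented by $r$, and $V_-$
has the complementary orientation. By~\eqref{spliteq}, this is our convention~\eqref{Jeq}.
Finally, an oriented orthonormal frame adapted to $L$ has the form
$(e_1, e_1 g, e_1 m, e_1 gm)$, where $m \in F$ is a unit vector. The triple $(g, m, gm)$
multiplies like $(\oi, \oj, \ok)$, so in this frame $\omega_g, \omega_m, \omega_{gm}$ are
given by the formulas~\eqref{asdeq}. They are therefore the forms
$\omega^1, \omega^2, \omega^3$ of~\cite{KL}, and the rule $J \omega^2 = \omega^3$ used
there is our rule $Jm = -mg = gm$.

\begin{thebibliography}{99}

\bibitem{Bo} A.~Borisenko, \emph{Ruled special Lagrangian surfaces}, in: Minimal Surfaces,
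Adv. Soviet Math. \textbf{15}, Amer. Math. Soc., 1993, 269--285.

\bibitem{BFLPP} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall,
\emph{Conformal Geometry of Surfaces in $S^4$ and Quaternions}, Lecture Notes in Math.
\textbf{1772}, Springer, 2002. arXiv:math/0002075.

\bibitem{Ch} S.-S.~Chern, \emph{Minimal surfaces in an Euclidean space of $N$ dimensions},
in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 187--198.

\bibitem{ES} J.~Eells and S.~Salamon, \emph{Twistorial construction of harmonic maps of
surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12}
(1985), 589--640.

\bibitem{Fo} D.~Fox, \emph{Cayley cones ruled by $2$-planes: desingularization and
implications of the twistor fibration}, arXiv:0709.3115.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, Jr., \emph{Calibrated geometries}, Acta Math.
\textbf{148} (1982), 47--157.

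\bibitem{IKM} M.~Ionel, S.~Karigiannis, and M.~Min-Oo, \emph{Bundle constructions of
calibrated submanifolds in $\R^7$ and $\R^8$}, Math. Res. Lett. \textbf{12} (2005),
493--512. arXiv:math/0408005.

\bibitem{IK} T.~A.~Ivey and S.~Karigiannis, \emph{Twisted-austere submanifolds in
Euclidean space}, SIGMA \textbf{17} (2021), 023. arXiv:2006.15119.

\bibitem{KL} S.~Karigiannis and N.~C.-H.~Leung, \emph{Deformations of calibrated
subbundles of Euclidean spaces via twisting by special sections}, arXiv:1108.6090.

\bibitem{KM} S.~Karigiannis and M.~Min-Oo, \emph{Calibrated subbundles in noncompact
manifolds of special holonomy}, Ann. Global Anal. Geom. \textbf{28} (2005), 371--394.
arXiv:math/0412312.

\bibitem{Lo} J.~Lotay, \emph{$2$-ruled calibrated $4$-folds in $\R^7$ and $\R^8$},
arXiv:math/0401125.

\bibitem{Me} R.~M.~Merkel, \emph{Deformations of calibrated subbundles in noncompact
manifolds of special holonomy via twisting by special sections}, arXiv:2411.17648.

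\end{thebibliography}

\end{document}
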